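# Rise and Fall of the Collective Diffusion of Chainlike Molecules on Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the collective diffusion coefficient $D_c(\theta)$ of self-avoiding chains of $N$ segments on a surface. The model is an off-lattice relative of the fluctuating bond model, with hard square segments, soft bonds, arbitrary stiffness and single-segment hops. We prove that $D_c$ is of order $1/N$ at zero coverage and of order one on average at intermediate coverages. Its average near $\theta=1$ vanishes at least as a power of $1-\theta$. For long chains, $D_c$ thus has a maximum that exceeds its dilute value by a factor at least proportional to $N$. The main step is a lower bound on the collective mobility that is uniform in $N$. The bounds also imply steep spreading fronts.

---

Polymer liquids that wet a solid spread through films of molecular thickness [1]. Below one monolayer, the edge of such a film is often much steeper than ordinary diffusion allows [2]. Ala-Nissila, Herminghaus, Hjelt and Leiderer [3] traced this to the coverage dependence of $D_c$. Simulating the fluctuating bond (FB) model [4], they found that $D_c$ rises, passes through a maximum and tends to zero at full coverage. They explained this with approximate, partly fitted forms for the entropy and the mobility. Later work added attractions and estimated the mobility from the mean jump rate [5].

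To our knowledge, this behavior has not been proved for any two-dimensional chain fluid. The difficulty is that successive hops are correlated, so the jump rate gives only an upper bound on the mobility. Even for unbonded squares on a lattice, the rise and fall are known only numerically [6]. Lower bounds on the mobility exist for lattice gases of point particles [7,8], but they do not address chain connectivity. That $D_c$ becomes independent of $N$ at finite concentration is a prediction of scaling theory [9].

Here we prove the rise and fall for a continuum version of the FB model, with constants independent of $N$ and no mean-field approximation. Three estimates are needed. First, regions with no room for a hop are exponentially rare at low pressure, however long the chains are. Second, the available room lets a uniform translation of the fluid be carried out by single-segment hops. Third, near close packing this room disappears faster than the thermodynamic factor grows.

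The segments are unit squares with parallel sides on a torus $\Lambda$ of area $V=L^2$, with $L$ an even integer. Their centers must be at least unit distance apart in the maximum norm $\|\cdot\|$. This is the only interaction between chains, and close packing is at $\theta=1$. A chain $\gamma=(x_1,\dots,x_N)$ is a sequence of points in the plane, taken modulo a common shift by a period. Its energy, in units of $k_BT$, is

$$U=\sum_i u(|x_{i+1}-x_i|)-K\sum_i\cos\phi_i,\qquad u(r)=\kappa r^\alpha+O(1),\tag{1}$$

where $\phi_i$ is the angle between adjacent bonds, $u$ is Lipschitz, $\kappa>0$ and $0<\alpha<1$. The bounded part of $u$ is arbitrary. It may form a narrow well with walls of any finite height, imitating the FB window of bond lengths. Bonds may cross.

We call $y$ a *hole* if a new segment could be centered there. Let $h(y)$ be the indicator of holes and $A(B)=\int_B h$ the hole area in a region $B$. Segment $i$ hops by a vector $s$ into a hole, with the Metropolis rate density

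$$W_i(s)=k(s)\,h(x_i+s)\min(1,e^{-\Delta U}).\tag{2}$$

A hop must therefore clear the segment's own old position. The attempt rate is isotropic and obeys $C^{-1}e^{-C|s|}\le k(s)\le C(1+|s|)^{-5}$. Throughout, $c$ and $C$ denote positive constants that depend only on $u$, $K$ and $k$.

We use the grand canonical ensemble with chain activity $z=e^{N\mu}$, partition function $e^{PV}$ and $M$ segments. Thus $\theta=\langle M\rangle/V=dP/d\mu$. Let $X$ be the sum of the unwrapped horizontal coordinates of all segments. For reversible dynamics, the conductivity has the standard variational form [10]

$$\sigma=\lim_{t\to\infty}\frac{\langle[X(t)-X(0)]^2\rangle}{2Vt}
=\inf_\varphi\frac1{2V}\Big\langle\sum_i\int ds\,W_i(s)(\Delta_i^sF)^2\Big\rangle .\tag{3}$$

Here $F=X+\varphi$, $\varphi$ is a function of the configuration, and $\Delta_i^sF$ is the change of $F$ in the hop. Since the total rate is bounded, smooth compactly supported $\varphi$ suffice. The Green–Kubo definition of $D_c$ used in Ref. [3] then reads

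$$D_c=\frac{\sigma V}{\langle(\delta M)^2\rangle}=m\frac{dP}{d\theta},\qquad
\Phi(\theta)\equiv\int_0^\theta D_c\,d\theta'=\int m\,dP=\int\sigma\,d\mu,\tag{4}$$

where $m=\sigma/\theta$ is the mobility per segment.

Our result is the following. *There are constants $c,C,P_0>0$ such that, for every $N\ge1$ and all sufficiently large $L$:*

*(i) Whenever $P\le P_0$,*

$$c\le m\le C.\tag{5}$$

*In this range $D_c$ equals $dP/d\theta$ to within constant factors. In particular, $c/N\le D_c(0)\le C/N$.*

*(ii) The coverage $\theta_*$ at which $P=P_0$ satisfies $c\le\theta_*\le1-c$ and $c\le\Phi(\theta_*)\le C$. For $\theta\le1/16$,*

$$\Phi(\theta)\le C\theta\left[N^{-1}+\theta\ln(1/\theta)\right].\tag{6}$$

*(iii) For $0<\epsilon'<\epsilon\le c$, and $L$ large depending also on $\epsilon'$,*

$$\frac1\epsilon\int_{1-\epsilon}^{1-\epsilon'}D_c\,d\theta\le C\epsilon^{2/\alpha-2}.\tag{7}$$

The mean of $D_c$ over $[0,\theta_*]$ is therefore of order $ND_c(0)$, while its mean near full coverage tends to zero. For all sufficiently long chains, $D_c$ has an interior maximum of height at least $cND_c(0)$. By (i), the rise comes from the thermodynamic factor, that is, from entropic repulsion.

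These bounds control the edge of a spreading film, assuming as in Ref. [3] that the film obeys $\partial_t\theta=\partial_x(D_c\,\partial_x\theta)$. Let a reservoir at coverage $\theta_*$ feed an empty half plane, and let $\xi(\theta)\sqrt t$ be the position of the level $\theta$. The Boltzmann–Matano relation [11] is $D_c=-\frac12\xi'\int_0^\theta\xi$. Since $\xi$ decreases, it gives $-\xi\xi'\le2D_c/\theta$. Integrating by parts and using Eq. (6), we find for $\theta_1<\theta_2\le c$

$$\xi(\theta_1)^2-\xi(\theta_2)^2\le4\int_{\theta_1}^{\theta_2}\frac{d\Phi}{\theta}
\le C\left[\frac{1+\ln(\theta_2/\theta_1)}N+\theta_2\ln\frac1{\theta_2}\right].\tag{8}$$

The same relation gives $2\Phi(\theta_*)=\int_0^{\theta_*}\xi^2\le\xi(\theta_2)^2+4\Phi(\theta_2)$, so $\xi(\theta_2)\ge c$ for small $\theta_2$. The film thus advances at a rate that does not vanish with increasing $N$. Its Gaussian foot, represented by $\ln(\theta_2/\theta_1)$, is suppressed by $1/N$, and the long-chain limit has a sharp front.

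We now turn to the proofs. We repeatedly use the fact that, by exclusion, a function decaying at least as fast as $|x|^{-3}$ has a bounded sum over all segments and their periodic images. For example, $\varphi=0$ in Eq. (3) gives

$$\sigma\le C\min\big(\theta,\ \langle A(\Lambda)\rangle/V\big),\tag{9}$$

which includes the upper bound in Eq. (5).

The static estimates rest on inserting and deleting segments, in the spirit of Kesten's pattern theorem [12]. A chain of $\ell$ segments has $\ell+1$ slots for insertion, counting its ends. Inserting $y$ between neighbors $x,x'$ multiplies $e^{-U}$ by at most $C[g(y-x)+g(y-x')]$, where $g(x)=\exp[-\kappa(2-2^\alpha)|x|^\alpha]$. This follows from

$$a^\alpha+b^\alpha-(a+b)^\alpha\ge(2-2^\alpha)\min(a,b)^\alpha .$$

An end slot has one such term. In either case the integral over $y$ is at most $C$.

Fix a configuration $\omega$ of other chains. Put $w(\gamma)=e^{-U(\gamma)}$ if $\gamma$ overlaps neither itself nor $\omega$, and $w=0$ otherwise. Let $I_B(\gamma)$ be the ratio of $w$ after and before an insertion, summed over slots and integrated over $y\in B$ modulo periods. Write $I=I_\Lambda$. If $\gamma\setminus i$ is the chain with segment $i$ deleted, then

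$$I_B(\gamma)\le C\int_B h(y)\sum_{x\in\gamma}g(y-x)\,dy,\qquad |I(\gamma\setminus i)-I(\gamma)|\le C.\tag{10}$$

The second bound holds because a deletion alters a bounded number of slots and frees an area of at most 4. For any $G\ge0$ we have the identities

$$\int d\gamma_\ell\,w\sum_{i:\,x_i\in B}G(\gamma\setminus i)=\int d\gamma_{\ell-1}\,w\,I_B(\gamma)\,G(\gamma),\tag{11}$$

$$\Big\langle\sum_{\gamma\in\omega}G(\gamma,\omega\setminus\gamma)\Big\rangle=z\Big\langle\int d\gamma_N\,w\,G(\gamma,\omega)\Big\rangle,\tag{12}$$

where the subscript on $d\gamma$ is the chain length. The first is a change of variables, and the second is the usual grand canonical insertion formula.

Let $Z_\ell$ be the partition function of one self-avoiding $\ell$-chain in the plane, with its first segment fixed. We can always insert a new segment next to the rightmost one, in a unit area to its right. The new segment is then the rightmost and can be identified, so $Z_{\ell+1}\ge cZ_\ell$. We take $L$ so large that the corresponding partition function on the torus is at least $VZ_\ell/2$ for all $\ell\le2N$.

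We first bound the equation of state. With $\zeta=NzZ_N$, we claim that

$$\theta\le\zeta\le4\theta\,e^{CN\theta\ln(1/\theta)},\tag{13}$$

where the upper bound requires $\theta\le1/16$. Equation (12) gives $\theta V=Nz\langle\int d\gamma_N\,w\rangle$, and hence the lower bound.

For the upper bound, place an independent self-avoiding chain of length $N+p$ at random, with $p=\lfloor16N\theta\rfloor\le N$. On average at most $8N\theta$ of its segments overlap $\omega$. With probability at least $1/2$, deleting a suitable set of $p$ segments therefore leaves an allowed $N$-chain. Each deleted segment integrates to at most $C$, so

$$\binom{N+p}{p}C^p\Big\langle\int d\gamma_N\,w\Big\rangle\ge\tfrac14VZ_{N+p}\ge\tfrac14Vc^pZ_N .$$

This proves Eq. (13).

The pressure never exceeds the ideal value $\zeta/N$. Integrating $dP=\theta\,d\mu$ upward from the activity at which $\zeta$ equals the given coverage yields $P\le(\theta/N)[1+\ln(\zeta/\theta)]$. Together with Eq. (13) and $\Phi\le CP$, this proves Eq. (6).

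Next we show that regions without holes are rare. The estimate resembles Ruelle's probability bounds [13], but it must be uniform in $N$. Let $B$ be a square of half-side $R$, with $R_0\le R\le L/4$ and $R_0$ a large constant. Let $n_B$ count segment centers in $B$, and set $f(a)=\mathrm{Prob}\{A(B)\le a\}$.

Each segment excludes an area 4. If $a\le|B|/4$, the event $A(B)\le a$ therefore forces $n_B\ge|B|/8$. Hence

$$f(a)\le\frac8{|B|}\Big\langle\sum_\gamma n_B(\gamma)\,1\{A(B)\le a\}\Big\rangle\le8\theta .\tag{14}$$

We split this sum into *bad* chains, with $I(\gamma)\le\eta N$, and *good* chains. The constant $\eta$ is fixed below. For $N$ smaller than a constant $N_0$, all chains are counted as bad.

For bad chains, define $T_\ell(t)=\int d\gamma_\ell\,w\,n_B(\gamma)\,1\{I(\gamma)\le t\}$. Since $\sum_in_B(\gamma\setminus i)=(\ell-1)n_B(\gamma)$, Eqs. (10) and (11) give

$$(\ell-1)T_\ell(t)\le(t+C)\,T_{\ell-1}(t+C).$$

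Iterate this $p=\lceil\eta N\rceil$ times, with $\eta\le1/4$ and $N\ge1/\eta$. Using $T_{N-p}\le N|B|Z_{N-p}\le N|B|C^pZ_N$, we obtain

$$T_N(\eta N)\le(C\eta)^pN|B|Z_N,$$

with $C$ independent of $\eta$. We fix $\eta$ so that $C\eta\le1/e$.

Removing a whole chain frees an area of at most $4N$. By Eq. (12), bad chains thus contribute at most $\beta f(a+4N)$ to Eq. (14), where

$$\beta=8\zeta e^{-\eta(N-N_0)} .$$

This also holds for $N<N_0$, by the trivial bound $T_N\le N|B|Z_N$.

For a good chain, we delete a segment in $B$ and reinsert it anywhere along the same chain. If $N_0$ is large, the shortened chain has $I\ge\eta N/2$. Apply Eq. (11) to the deletion, multiply by $2I/(\eta N)\ge1$, and apply Eq. (11) in reverse with $B=\Lambda$. The good part of the average in Eq. (14) is then at most

$$\frac2{\eta N}\Big\langle1\{A(B)\le a+4\}\sum_\gamma\sum_{i=1}^NI_B(\gamma\setminus i)\Big\rangle .$$

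By Eq. (10), the holes already present contribute at most $CNA(B)$ to the double sum. The hole opened by deleting $i$ contributes at most $C$, and only if $x_i$ is within unit distance of $B$. The double sum is therefore at most $C[NA(B)+|B|]$, and

$$f(a)\le\frac C\eta\left[\frac{a+4}{|B|}+\frac1N\right]f(a+4)+\beta f(a+4N).\tag{15}$$

The first term is absent for $N<N_0$. Put $\tau=\eta/8$. We choose $N_0$ and $R_0$ large and $\delta$ small, so that the first coefficient is at most $e^{-4\tau}/4$ for $a\le a^*=\delta|B|$.

To control $\beta$, we restrict the activity to

$$\zeta\le\zeta_0\equiv b\,e^{\eta N/4},\qquad b=e^{-\eta N_0}/32 .$$

By Eq. (13), there is a constant $\bar\theta$ such that $\theta\le\bar\theta$ implies $\zeta\le4\theta e^{\eta N/8}$. Treating $\theta\le\bar\theta$ and $\theta>\bar\theta$ separately gives

$$\beta\le\min(\tfrac14,C\theta)\,e^{-4\tau N}.$$

Let $S$ be the supremum of $f(a)e^{\tau(a^*-a)}$ over $0\le a\le a^*$. For arguments beyond $a^*$ in Eq. (15), use $f(a+4)\le8\theta$ and $f(a+4N)\le1$. This yields $S\le S/2+C\theta$, so $S\le C\theta$. In particular,

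$$\mathrm{Prob}\{A(B)\le121\}\le C\theta\,e^{-cR^2}.\tag{16}$$

The range $\zeta\le\zeta_0$ includes a fixed interval of pressures. Indeed, $\zeta_0e^{-\eta N/8}\le\zeta\le\zeta_0$ is an interval of length $\eta/8$ in $\mu$, and on it $\theta\ge\min(\bar\theta,b/4)$. Thus Eq. (16) holds whenever

$$P\le P_0\equiv\frac\eta8\min(\bar\theta,b/4).$$

We can now bound the mobility from below. The method is that of Thomson's principle [8], which requires a divergence-free flow on the allowed hops. We build it from translation invariance, passing the displacement from one segment to another at contacts, as in event-chain algorithms [14].

Let $Q(x,r)$ be the square with center $x$ and half-side $r$. Define $r(x)$ as the smallest $r\le L/8$ for which $A(Q(x,r))\ge120$, and as $L/8$ if there is none. Define also

$$\Theta=\min\Big\{1,\ \big[\min_xA(Q(x,L/8))-120\big]_+\Big\}.$$

This cutoff is translation invariant and uniformly Lipschitz in each segment position.

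Each unit cell contains at most one segment center. Applying Eq. (16) to squares centered on these cells gives the first bound below, for any fixed $\lambda$:

$$\Big\langle\sum_je^{4\lambda r(x_j)}\Big\rangle\le C_\lambda\theta V,\qquad \langle M\Theta\rangle\ge\theta V/2.\tag{17}$$

For the second, note that $\Theta<1$ requires one of a bounded number of fixed squares of half-side $L/16$ to have hole area below 121. This has probability at most $C\theta e^{-cL^2}$.

Let $\psi(s)$ be $e^{-\lambda\|s\|}$ times a piecewise linear cutoff in $\|s\|$. The cutoff equals 1 on $[4,L/4-1]$ and vanishes outside $[3,L/4]$. We will choose the constant $\lambda$ large, and allow prefactors to depend on it. On $\Theta>0$, define a probability density of target positions for segment $i$,

$$q_i(y)=\psi(y-x_i)h(y)/H_i,\qquad H_i=\int\psi(y-x_i)h(y)\,dy .$$

For any $x$ within unit distance of $x_i$,

$$H_i\ge c\,e^{-\lambda r(x)}.\tag{18}$$

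This remains true if $r$ is evaluated after moving one segment, and if targets overlapping two given squares are discarded. The move costs hole area at most 4, the square $Q(x,5)$ costs at most 100, and the discarded targets cost at most 8. Some of the area 120 always remains.

Fix the number of chains and the function $\varphi$. Write $\pi=\Theta e^{-U}$, with $U$ now the total energy, and let $\omega^{i\to y}$ be $\omega$ with segment $i$ moved to $y$. Set

$$G_i=\int dy\,q_i(y)\,[F(\omega^{i\to y})-F(\omega)] .$$

Let $\partial_i$ be the derivative in the horizontal coordinate of $x_i$. We integrate $\partial_i(\pi G_i)$ over allowed configurations and sum over $i$. The boundary consists of the contact sets $\Gamma_{ij}$, on which $j$ touches the right side of $i$. Each such set enters with opposite signs for $i$ and $j$.

Translation invariance gives $\int\pi\sum_i\partial_i\varphi=0$, and therefore $\int\pi\sum_i\partial_iF=M\int\pi$. Since $F(\omega^{i\to y})$ does not depend on $x_i$, we obtain the exact identity

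$$M\int\pi=\sum_i\int d\omega\,dy\;\partial_i(\pi q_i)\,[F(\omega^{i\to y})-F(\omega)]-\sum_{i\ne j}\int_{\Gamma_{ij}}\pi\,(G_i-G_j).\tag{19}$$

The first term already involves only allowed hops. The force $\partial_iU$ is bounded, because $u$ is Lipschitz and allowed bonds have length at least one. With $s=y-x_i$, Eq. (18) gives

$$|\partial_i(\pi q_i)|\le Ce^{-U}h(y)\,e^{2\lambda r(x_i)-\lambda\|s\|}.$$

In the contact term, $F(\omega)$ cancels. What remains is the mean of $F(\omega^{i\to y})-F(\omega^{j\to y'})$, with $y$ and $y'$ drawn from $q_i$ and $q_j$. Draw a third point $y''$ from $q_i$, conditioned to overlap neither $y$ nor $y'$. The difference is then a signed sum of the changes of $F$ in three allowed hops:

1. Segment $i$ hops from $y$ to $y''$ in $\omega^{i\to y}$.
2. Segment $j$ hops from $x_j$ to $y'$ in $\omega^{i\to y''}$.
3. Segment $i$ hops from $x_i$ to $y''$ in $\omega^{j\to y'}$.

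Each hop starts from a configuration $\omega'$ in which one of the touching segments has been moved away. We take $\omega'$ and the hop vector $s$ as integration variables. They carry Lebesgue measure, while the old position of the moved segment is integrated over a line of length 2 beside its partner.

One of $y,y',y''$ does not enter the hop and is integrated out. The densities of the other two are bounded using Eq. (18). Moreover, $\pi(\omega)\le Ce^{C_1d}e^{-U(\omega')}$, where $d$ is the distance moved and $C_1$ is independent of $\lambda$. Relative to $e^{-U(\omega')}h$, the first two hops thus have total weights at most

$$C\sum_je^{2\lambda r(x_j)-(\lambda-C_1)\|y-x_j\|-\lambda\|y''-x_j\|},\qquad
Ce^{2\lambda r(x_j)-\lambda\|s\|}\sum_ie^{-(\lambda-C_1)\|x_i-x_j\|},$$

with positions and $r$ evaluated in $\omega'$. The third hop is like the second, with $i$ and $j$ interchanged.

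For $\lambda\ge2C_1+2$, every weight for a hop of segment $i$ is at most $C\Psi_ie^{-\lambda\|s\|/2}$, where

$$\Psi_i=\sum_je^{2\lambda r(x_j)-\|x_i-x_j\|}$$

and the sum includes $j=i$. Averaging Eq. (19) over the number of chains gives

$$\langle M\Theta\rangle\le C\Big\langle\sum_i\Psi_i\int ds\,h(x_i+s)\,e^{-\lambda\|s\|/2}\,|\Delta_i^sF|\Big\rangle.\tag{20}$$

The rates satisfy $W_i(s)\ge c\,h(x_i+s)e^{-C_2\|s\|}$, and we also take $\lambda>C_2$. By exclusion and the Cauchy–Schwarz inequality, $\sum_i\Psi_i^2\le C\sum_je^{4\lambda r(x_j)}$. Applying Cauchy–Schwarz to Eq. (20) and using Eq. (17), we find

$$(\theta V/2)^2\le C\theta V\Big\langle\sum_i\int ds\,W_i(s)(\Delta_i^sF)^2\Big\rangle .$$

This holds for every $\varphi$, so $\sigma\ge c\theta$. Since $dP/d\theta\to1/N$ as $\theta\to0$, statement (i) is proved. Equation (4) then gives $c\le\Phi(\theta_*)\le C$, and Eq. (6) gives $\theta_*\ge c$.

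It remains to treat high coverages. Here $\mu$ exceeds a large constant, and $L\to\infty$ with $\mu$ in a bounded interval. We first show that holes become scarce.

Suppose that $A(\Lambda)\ge vV$. Then at least $vV/2$ unit cells have hole area at least $v/2$. At least $vV/8$ of them belong to one of the four sublattices of spacing 2, where segments in different cells cannot overlap. Choose $p=Nj$ of these cells, with $j=\lfloor vV/8N\rfloor$, so that $p\ge vV/16$.

Sweeping strips of height $L/\sqrt p$ joins the chosen cells by a path of length at most $CL\sqrt p$. Cut this path into $j$ chains. By concavity of $r^\alpha$, their total energy is at most $Cpv^{-\alpha/2}$. If $n\le V/N$ is the number of chains present, applying Eq. (12) $j$ times gives

$$\left(\frac{16e}v\right)^p\ge\Big\langle\binom nj\Big\rangle\ge\left(\frac v2\,e^{\mu-Cv^{-\alpha/2}}\right)^p\mathrm{Prob}\{A(\Lambda)\ge vV\}.$$

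When $v$ is a sufficiently large multiple of $\mu^{-2/\alpha}$, the probability is exponentially small in $V$. Equation (9) now yields

$$\sigma\le C\mu^{-2/\alpha}.\tag{21}$$

To convert $\mu$ into coverage, we adapt the classical free-volume bounds for hard squares [15]. Confine the segments to cells of side $1/\mu$ on a square lattice of spacing $1+1/\mu$, and link them along a serpentine path. This gives

$$P\ge\mu-2\ln\mu-C.\tag{22}$$

Conversely, the total weight of all ways of linking $M$ given segments into chains is at most $C^M$. There are at most $2^M$ choices of first segments, and each subsequent bond has a bounded sum. The occupied unit cells can be chosen in at most $2^V$ ways. Thus $P\le C$ at $\mu=0$. Convexity gives $P\le C+\mu\theta$, and hence $1-\theta\le C(\ln\mu)/\mu$.

For the opposite bound, suppose that $M\ge(1-\epsilon)V$, with $\epsilon\le1/13$. Let $d_i$ be the distance that square $i$ can slide to the left, capped at 1, and let $d_i'$ be the corresponding distance downward. The rectangles swept to the left are empty and disjoint, so $\sum d_i\le\epsilon V$. Likewise $\sum d_i'\le\epsilon V$. Therefore

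$$1\le e^{2V}\prod_ie^{-(d_i+d_i')/\epsilon}.$$

Fix the occupied cells, and let $a_i$ be the horizontal coordinates. Either $d_i=1$, or $d_i=a_i-a_j-1$ for a segment $j$ in one of six cells in the two preceding columns. Thus

$$e^{-d_i/\epsilon}\le e^{-1/\epsilon}+\sum_je^{-|a_i-a_j-1|/\epsilon}.$$

The integral of the right side over $a_i$ is at most $13\epsilon$. We integrate column by column from the right, bounding the factors in the first two columns by 1, and treat the vertical coordinates in the same way. The volume of these configurations is at most $C^V(13\epsilon)^{2M-4L}$. Comparison with Eq. (22) gives

$$\mathrm{Prob}\{M\ge(1-\epsilon)V\}\le\exp\{V[C+2\ln(\mu\epsilon)+o(1)]\}.$$

This tends to zero when $\epsilon$ is a small multiple of $1/\mu$. We conclude that

$$c/\mu\le1-\theta\le C(\ln\mu)/\mu.\tag{23}$$

By Eq. (22), the pressure $P_0$ is reached at a chemical potential bounded above independently of $N$. Equation (23) then gives $\theta_*\le1-c$, which completes (ii). It also shows that the coverages in $[1-\epsilon,1-\epsilon']$ correspond to a bounded interval of chemical potentials above $c/\epsilon$. Hence

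$$\int_{1-\epsilon}^{1-\epsilon'}D_c\,d\theta\le C\int_{c/\epsilon}^\infty\mu^{-2/\alpha}\,d\mu\le C\epsilon^{2/\alpha-1},$$

which proves (iii).

In summary, the nonmonotonic collective diffusion found numerically in Ref. [3] holds rigorously in a two-dimensional fluid of self-avoiding chains. The mobility per segment stays of order one over a fixed range of pressures, for every chain length and any fixed stiffness. Entropic repulsion then raises $D_c$ from order $1/N$ to order one, until the loss of holes drives it toward zero.

The proof does not cover the lattice FB model itself. It uses continuous positions and the long tails of the bond and hop distributions. The requirement that a hop clear its old position is needed only for (iii), which is a statement about coverage averages. We have not evaluated the constants, so the maximum is established for sufficiently large $N$ rather than for a particular short chain. Finally, Eq. (8) assumes the macroscopic diffusion equation, whereas (i)–(iii) do not.

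---

[1] F. Heslot, N. Fraysse, and A. M. Cazabat, Nature **338**, 640 (1989).

[2] U. Albrecht, A. Otto, and P. Leiderer, Phys. Rev. Lett. **68**, 3192 (1992).

[3] T. Ala-Nissila, S. Herminghaus, T. Hjelt, and P. Leiderer, Phys. Rev. Lett. **76**, 4003 (1996).

[4] I. Carmesin and K. Kremer, Macromolecules **21**, 2819 (1988).

[5] T. Hjelt, S. Herminghaus, T. Ala-Nissila, and S. C. Ying, Phys. Rev. E **57**, 1864 (1998); T. Hjelt, I. Vattulainen, J. Merikoski, T. Ala-Nissila, and S. C. Ying, Surf. Sci. **380**, L501 (1997).

[6] A. Berrens, V. Betz, J. Giesselmann, and S. Walter, arXiv:2610.21787. Their rigorous hydrodynamic limit is one-dimensional.

[7] H. Spohn and H.-T. Yau, J. Stat. Phys. **79**, 231 (1995).

[8] A. Shapira, arXiv:2606.04636.

[9] P.-G. de Gennes, *Scaling Concepts in Polymer Physics* (Cornell University Press, Ithaca, 1979).

[10] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991), Part II, Sec. 2.2. In finite volume, Eq. (3) follows from the spectral theorem and needs no ergodicity assumption.

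[11] R. Gomer, Rep. Prog. Phys. **53**, 917 (1990).

[12] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[13] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[14] E. P. Bernard, W. Krauth, and D. B. Wilson, Phys. Rev. E **80**, 056704 (2009).

[15] W. G. Hoover, J. Chem. Phys. **43**, 371 (1965); M. E. Fisher, J. Chem. Phys. **42**, 3852 (1965).
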